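\documentclass[11pt, oneside, letterpaper, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[text={5.6in, 8.3in},centering]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of generic global diffusion]{A short proof of generic global diffusion for analytic uncoupled a priori unstable systems}
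\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Delshams and Zhang: in the system
\[
\tfrac12 p^2+V(q)+G(I)+\e\bigl(h(p,q,I,\varphi,t)+g(q,\varphi,t)\bigr),
\]
with $g$ a generic analytic potential, the action $I$ crosses a prescribed interval for all small $\e>0$. We consider the part of the invariant cylinder that can be reached from below, let $\e\to0$, and apply a maximum principle at the top of the limit set. The proof needs no transition chain, no KAM theory and no shadowing lemma. Its only non-elementary input is the invariant manifold theorem.
\end{abstract}

\maketitle

\section{Introduction}

In an integrable Hamiltonian system the actions are constant. Arnold \cite{Arn64} showed by an example that an arbitrarily small perturbation can move them by an amount of order one. The standard model for this phenomenon is the \emph{a priori unstable} system
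\begin{equation}\label{eq:H}
H_\e=\tfrac12p^2+V(q)+G(I)+\e h(p,q,I,\varphi,t),
\end{equation}
in which a pendulum and a rotor interact only through a small periodic term.

For smooth perturbations, diffusion in such systems has been established by variational and by geometric methods; see for instance \cite{CY04,Tre04,DLS06,GLS20}. In the analytic category, Gelfreich and Turaev \cite{GT17} proved generic diffusion for a priori chaotic maps. Chen and de la Llave \cite{CL22} proved that a generic analytic $h$ in \eqref{eq:H} produces a drift whose size is independent of $\e$, but depends on $h$.

The closest work to ours is that of Delshams and Zhang \cite{DZ}, who showed that the drift can be prescribed in advance. Their proof starts from the theory of the scattering map \cite{DLS06,DLS08} and confines the inner dynamics between two invariant curves. It then builds a ladder out of level curves of reduced Poincar\'e functions, joins the pieces by a twist lemma, and follows the resulting chain with about $1/\e$ scattering steps. Finally it extends the shadowing theorem of \cite{GLS20} to turn this chain into an orbit.

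We prove the same theorem without constructing a chain. The argument has two steps.
\begin{itemize}
\item Let $K_\e$ be the closure of the set of points of the invariant cylinder whose stable fiber can be reached from low values of $I$. Poincar\'e recurrence and Brouwer's theorem show that $K_\e$ is invariant under the inner flow and under scattering (Lemma~\ref{lem:reach}).
\item If there is no diffusion, the sets $K_\e$ have a limit which is bounded above. We maximize a test function on $K_\e$ near the top of this limit. A \emph{single} scattering step increases the function, which is absurd (Section~\ref{sec:max}).
\end{itemize}
The second step is the new one. It replaces the ladder, the twist lemma and the transition chain, and it is the reason why a one-step statement suffices in place of a shadowing theorem. The price is that we obtain no itinerary for the orbit.

Several ideas are borrowed. The use of recurrence comes from \cite{GT17,GLS20}, and Lemma~\ref{lem:reach} is a one-step form of their shadowing results, proved by an exit-time argument in the manner of Wa\.zewski. Moeckel \cite{Moe02} and Le Calvez \cite{LeC07} identified the obstruction to drift as a set invariant under two dynamics. Testing a closed set at a maximum point is a classical device \cite{Bon69}. Lemma~\ref{lem:scat} is the Poincar\'e--Melnikov computation of \cite{DLS06,DLS08}, and cutting off the perturbation is standard (see \cite{CL22}). The generic condition and the dimension count in Section~\ref{sec:generic} are those of \cite{DZ}; we shorten the count by working in one explicit finite-dimensional family.

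Apart from textbook facts, the proof quotes only the invariant manifold theorem (Proposition~\ref{prop:fenichel}). The appendix concerns the hypotheses and is not part of the proof.

\section{Formulation of the main result}

Let $\T=\R/\Z$ and consider \eqref{eq:H} with
\[
(p,q,I,\varphi,t)\in M=\R^d\times\T^d\times\R\times\T\times\T .
\]
The functions $V$ and $G$ are smooth. We write $P=\frac12p^2+V(q)$ and $\omega=G'$, and make three assumptions.
\begin{enumerate}
\item[(H1)] $V$ has a non-degenerate global maximum at $q=0$, and $V(0)=0$.
\item[(H2)] The stable and unstable manifolds of the saddle $(0,0)$ of $P$ intersect along a homoclinic trajectory $\gamma(t)=(p_0(t),q_0(t))$, transversally within the level $\{P=0\}$.
\item[(H3)] $G$ is strictly convex.
\end{enumerate}

\begin{remark}
Transversality in (H2) means that the two tangent spaces have only the direction of $\dot\gamma$ in common. It is automatic for $d=1$. For a product of pendula, it holds when $\gamma$ moves one pendulum and leaves the others at rest. It is not written out in \cite{DZ}, but for $d\ge2$ it is implicit in Proposition~3.1 there, which obtains a transverse homoclinic point from a non-degenerate critical point in a single variable. Appendix~\ref{sec:app} shows that the theorem is false without it.
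\end{remark}

\begin{definition}
For $U\subset M$ open and $\sigma>0$, let $\cB_\sigma(U)$ be the set of complex points at distance less than $\sigma$ from $U$. Let $\cA_\sigma(U)$ be the space of bounded holomorphic functions on $\cB_\sigma(U)$ that are real at real points. Let $\cP_\sigma$ be the corresponding space of functions of $(q,\varphi,t)\in\T^{d+2}$ on the strip of width $\sigma$. Both spaces carry the supremum norm. For $h\in\cA_\sigma(U)$, the domain of $H_\e$ is $\cB_\sigma(U)\cap M$.
\end{definition}

\begin{theorem}[Delshams--Zhang]\label{thm:main}
Assume \textup{(H1)--(H3)}. Let $I^-<I^+$, and let $U\subset M$ be an open set containing $\gamma(\R)\times[I^-,I^+]\times\T^2$. For every $h\in\cA_\sigma(U)$ there is an open and dense set $\cG_h\subset\cP_\sigma$ with the following property. For each $g\in\cG_h$ there is $\e_0>0$ such that, for all $\e\in(0,\e_0)$, the Hamiltonian
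\[
\tfrac12p^2+V(q)+G(I)+\e(h+g)
\]
has a trajectory, defined for $t\in[0,T]$, with $I(0)<I^-$ and $I(T)>I^+$.
\end{theorem}

\section{Geometric proof of diffusion}

\subsection{Condition on the Melnikov potential}

Write $x=(I,\varphi,s)\in\Lambda=\R\times\T^2$, where $s$ is the time modulo $1$. The unperturbed flow on $\Lambda$ and the derivative along it are
\[
R_0^t(x)=(I,\varphi+t\omega(I),s+t),\qquad D=\omega(I)\partial_\varphi+\partial_s .
\]
For $I$ near $[I^-,I^+]$, the \emph{Melnikov potential} is
\[
\cL_h(x)=-\int_{-\infty}^{\infty}\bigl[h(\gamma(t),R_0^tx)-h(0,R_0^tx)\bigr]\,dt .
\]
Since $\gamma(t)\to0$ exponentially and the derivatives of $R_0^t$ grow polynomially, the linear map $h\mapsto\cL_h$ is continuous from $\cA_\sigma(U)$ to every $C^r$. We say that $h$ is \emph{admissible} if, for every $I\in[I^-,I^+]$, the function $\cL_h(I,\cdot)$ has a non-degenerate local minimum on $\T^2$. Theorem~\ref{thm:main} follows from the next two statements.

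\begin{proposition}\label{prop:generic}
For every $h\in\cA_\sigma(U)$, the set $\cG_h$ of all $g\in\cP_\sigma$ such that $h+g$ is admissible is open and dense.
\end{proposition}

\begin{proposition}\label{prop:diffusion}
If $h$ is admissible, then for all small $\e>0$ the system \eqref{eq:H} has a trajectory with $I(0)<I^-$ and $I(T)>I^+$.
\end{proposition}

Proposition~\ref{prop:generic} is proved in Section~\ref{sec:generic}. For the rest of this section we fix an admissible $h$ and write $\cL=\cL_h$.

\subsection{Coordinates near the invariant cylinder}\label{sec:coord}

Choose $\eta>0$ and a bounded open neighborhood $N$ of $\gamma(\R)\cup\{0\}$ such that $h$ is defined near $\overline N\times[I^--\eta,I^++\eta]\times\T^2$. Modify $h$ and $\omega$ for $I\notin[I^--\eta,I^++\eta]$ so that they become smooth and periodic in $I$, with a common period, and so that $h$ vanishes identically near some level of $I$. Let $\Phi^t_\e$ be the resulting local flow on $N\times\Lambda$.

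It suffices to find an orbit of $\Phi_\e^t$ that goes from $I<I^--\sqrt\e$ to $I>I^+$. Indeed, stop it just after it first exceeds $I^+$, and start it at the last earlier integer time at which $I<I^-$. Since $\dot I=O(\e)$, such a time exists, and this piece of orbit stays where nothing was modified.

Modulo the period in $I$, the set $\{0\}\times\Lambda$ is a compact normally hyperbolic invariant manifold of $\Phi_0^t$, with zero tangential exponents. Let $w^u(u)$ and $w^s(v)$, with $u,v\in\R^d$ small, parametrize the local unstable and stable manifolds of the saddle, using linear coordinates along its eigenvectors. The invariant manifold theorem, with $\e$ as an additional tangential variable, reads as follows.

\begin{proposition}[\cite{Fen71,Fen77,HPS77}]\label{prop:fenichel}
Fix $r\ge3$. For small $\e$ there are a flow $R_\e^t$ on $\Lambda$ and maps $z_\e^u(u,x)$, $z^s_\e(v,x)$, defined for small $u,v$, with the following properties. They are $C^r$ in all arguments including $\e$, and commute with translation of $I$ by the period.
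\begin{enumerate}
\item $z_0^u(u,x)=(w^u(u),x)$ and $z_0^s(v,x)=(w^s(v),x)$.
\item $z_\e^u(0,x)=z_\e^s(0,x)$. This point, denoted $\hat x$, has $\Lambda$-component $x$, and $\Phi^t_\e\hat x=\widehat{R^t_\e x}$.
\item $\Phi^t_\e$ maps the stable fiber $z^s_\e(\cdot,x)$ into $z^s_\e(\cdot,R^t_\e x)$ for $t\ge0$, and the unstable fiber $z^u_\e(\cdot,x)$ into $z^u_\e(\cdot,R^t_\e x)$ for $t\le0$.
\end{enumerate}
\end{proposition}

We use the coordinates
\[
[u,v,x]=z^u_\e(u,x)+z^s_\e(v,x)-\hat x
\]
near the \emph{box} $\{|u|\le\rho,\ |v|\le\rho\}$, where $\rho$ is so small that the box lies in $N\times\Lambda$. Let $X_\e$ be the vector field of $R^t_\e$. By (3), $\dot u=0$ on $\{u=0\}$, $\dot v=0$ on $\{v=0\}$, and $\dot x=X_\e(x)$ on both sets. Hence, for $\rho$ and $\e$ small, there are $\lambda,C>0$ such that in the box
\[
u\cdot\dot u\ge\lambda|u|^2,\qquad v\cdot\dot v\le-\lambda|v|^2,\qquad |\dot x-X_\e(x)|\le C|u||v| .
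\]
If we give $I$ a large weight in the norm, $X_\e$ has Lipschitz constant at most $\lambda/2$. So an orbit that stays in the box for $t\in[0,T]$ satisfies
\begin{equation}\label{eq:box}
|u(t)|\le\rho e^{-\lambda(T-t)},\qquad |v(t)|\le\rho e^{-\lambda t},\qquad |x(t)-R^t_\e x(0)|\le Ce^{-\lambda T/2}.
\end{equation}
The last bound follows from Gronwall's inequality, because $|u||v|\le\rho^2e^{-\lambda T}$.

The flow $R_\e^t$ preserves the pullback of $(dp\wedge dq+dI\wedge d\varphi)\wedge ds$ by $x\mapsto\hat x$, which is a volume form for small $\e$. It also preserves the levels of $I$ near which $h$ vanishes, and these cut $\Lambda$ into compact pieces. By Poincar\'e's theorem, \emph{the forward recurrent points of $R^t_\e$ are dense in $\Lambda$}.

\subsection{The scattering map}

Shifting time along $\gamma$ only translates each function $\cL(I,\cdot)$. We may therefore assume that $\gamma(0)=w^u(u_0)$ and $\gamma(t_1)=w^s(v_0)$, with $|u_0|,|v_0|<\rho$ and $t_1>0$. For $v$ near $v_0$ and $y\in\Lambda$, put
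\[
Z_\e(v,y)=\Phi_\e^{-t_1}[0,v,R_\e^{t_1}y].
\]
This point is forward asymptotic to the orbit of $\hat y$. The image $\Sigma_\e$ of $Z_\e$ is a submanifold of codimension $d$.

\begin{lemma}\label{lem:scat}
For every $a\in[I^-,I^+]$ there are a point $x_0\in\Lambda$ with $I(x_0)=a$, an open neighborhood $W$ of $x_0$, and maps
\[
S_\e(x)=x+\e Y(\e,x),\qquad x\in W,
\]
with $Y$ continuous up to $\e=0$, such that:
\begin{enumerate}
\item the $I$-component of $Y(0,x_0)$ is positive;
\item for small $\e>0$ and all $x\in W$, the disc $\{[u,0,x]:|u|<\rho\}$ meets $\Sigma_\e$ transversally at a point of the form $Z_\e(v,S_\e x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a non-degenerate minimum of $\cL(a,\cdot)$, the gradient takes all small values and the Hessian is positive definite. Choose $x_0$ there so that the gradient is a positive multiple of $(1,-\omega(a))$. Then
\begin{equation}\label{eq:window}
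D\cL(x_0)=0,\qquad D^2\cL(x_0)>0,\qquad\partial_\varphi\cL(x_0)>0 .
\end{equation}

Put $z^-=[u,0,x]$ and $z^+=Z_\e(v,y)$. We must solve the $2d+3$ equations $z^-=z^+$ for $(u,v,y)$. Take coordinates $(P,\zeta)$ in the $(p,q)$-space near $\gamma(0)$, and first omit the equation for $P$. At $\e=0$ the other $2d+2$ equations have maximal rank by (H2), and their solutions are $y=x$, $z^\pm=(\gamma(\tau),x)$. By the implicit function theorem, the solutions form a curve parametrized by $\tau$, which is $C^3$ in $(\e,\tau,x)$ near $(0,0,x_0)$. From now on $z^\pm$ and $y$ refer to this curve.

For $F=P$ or $F=I$ we have $\dot F=\e\widetilde F$ along $\Phi^t_\e$, where
\[
\widetilde P=-\partial_{(p,q)}h\cdot(-\nabla V,p),\qquad\widetilde I=-\partial_\varphi h .
\]
Therefore
\begin{align*}
F(z^-)-F(\hat x)&=\e\int_{-\infty}^0\bigl[\widetilde F(\Phi^t_\e z^-)-\widetilde F(\Phi_\e^t\hat x)\bigr]dt,\\
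F(\hat y)-F(z^+)&=\e\int_0^{\infty}\bigl[\widetilde F(\Phi^t_\e z^+)-\widetilde F(\Phi_\e^t\hat y)\bigr]dt .
\end{align*}
Both integrands are $O(e^{-\lambda|t|})$, uniformly in $\e$. By dominated convergence, the sum of the two integrals tends to
\[
\int_{-\infty}^{\infty}\bigl[\widetilde F(\gamma(t+\tau),R_0^tx)-\widetilde F(0,R_0^tx)\bigr]dt .
\]
This equals $\partial_\tau[\cL(R_0^{-\tau}x)]$ for $F=P$, and $\partial_\varphi\cL(R_0^{-\tau}x)$ for $F=I$. Now $P(\hat x)$ and $P(\hat y)$ are $O(\e^2)$, and $I(z^-)=I(z^+)$. So, as $\e\to0$,
\begin{equation}\label{eq:melnikov}
\frac{P(z^-)-P(z^+)}{\e}\to-D\cL(R_0^{-\tau}x),\qquad
\frac{I(y)-I(x)}{\e}\to\partial_\varphi\cL(R_0^{-\tau}x).
\end{equation}

The functions $P(z^-)-P(z^+)$ and $y-x$ are $C^3$ and vanish at $\e=0$, so their quotients by $\e$ are $C^2$. By \eqref{eq:window} and \eqref{eq:melnikov}, the first quotient has a simple zero $\tau(\e,x)$ with $\tau(0,x_0)=0$. Let $S_\e(x)$ be the corresponding $y$. Then (1) follows from \eqref{eq:window} and \eqref{eq:melnikov}. Since the zero is simple, for $\e>0$ the map $(u,v,y)\mapsto z^--z^+$ has invertible differential at the solution. This is (2).
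\end{proof}

\subsection{The reachable set}

Let $A_\e$ be the set of endpoints of orbit segments in $N\times\Lambda$ that start in $\{I<I^--\sqrt\e\}$. It is open and forward invariant. Define
\[
E_\e=\{x\in\Lambda:[0,v,x]\in A_\e\text{ for some }|v|<\rho\},\qquad K_\e=\overline{E_\e}.
\]

\begin{lemma}\label{lem:reach}
For small $\e>0$, the set $K_\e$ is invariant under $R_\e^t$ for all $t\in\R$. Moreover $S_\e(K_\e\cap W)\subset K_\e$ for $S_\e$ and $W$ as in Lemma~\ref{lem:scat}.
\end{lemma}

\begin{proof}
We fix $\e$ and drop it from the notation. The set $E$ is open, so its recurrent points are dense in $K$. By continuity, it suffices to prove both claims at a recurrent point $x\in E$. Since $E$ is forward invariant, the whole orbit of $x$ lies in the closure of its forward orbit, hence in $K$. This proves the first claim.

Now let also $x\in W$, and fix $[0,\bar v,x]\in A$ with $|\bar v|<\rho$. Let $z$ be the intersection point given by Lemma~\ref{lem:scat}. By transversality, $\Sigma$ is near $z$ a graph $u=\kappa(v,x')$ over a neighborhood of $(v,x')=(0,x)$, with $|\kappa|<\rho$. Using a bump function, we extend the germ of $\kappa$ continuously to all $(v,x')$, keeping $|\kappa|<\rho$.

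Fix $T>0$. For $|\xi|\le\rho$, follow the orbit of $[\xi,\bar v,x]$ until $|u|=\rho$ or until time $T$, whichever comes first. Call the endpoint $[u(\xi),v(\xi),x'(\xi)]$. It is continuous in $\xi$, because orbits leave the box only through $|u|=\rho$, and do so transversally. On the sphere $|\xi|=\rho$ we have $u(\xi)=\xi$, so the vector field
\[
\xi\mapsto u(\xi)-\kappa(v(\xi),x'(\xi))
\]
points outward there. By Brouwer's theorem it vanishes at some $\xi_T$. Let $z_T$ be the corresponding endpoint. Since $|\kappa|<\rho$, this orbit ran for the full time $T$, and \eqref{eq:box} applies to it.

Let $T\to\infty$ along times at which $R^Tx\to x$. By \eqref{eq:box},
\[
\xi_T\to0,\qquad v(\xi_T)\to0,\qquad x'(\xi_T)\to x .
\]
Since $A$ is open, the first limit shows that $z_T\in A$ for large $T$. The other two show that $z_T\in\Sigma$ and $z_T\to z$. Thus $z_T=Z(v_T,y_T)$ with $y_T\to Sx$, and
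\[
[0,v_T,R^{t_1}y_T]=\Phi^{t_1}z_T\in A .
\]
Hence $R^{t_1}y_T\in E$. By the first claim $y_T\in K$, and so $Sx\in K$.
\end{proof}

\subsection{The maximum principle}\label{sec:max}

\begin{proof}[Proof of Proposition~\ref{prop:diffusion}]
Suppose that $A_{\e_n}\subset\{I\le I^+\}$ for a sequence $\e_n\downarrow0$, and write $K_n=K_{\e_n}$. Since the action of $[0,v,x]$ is $I(x)+O(\e)$,
\[
\{I<I^--\sqrt{\e_n}\}\subset K_n\subset\{I\le I^++C\e_n\}.
\]
Along a subsequence, $K_n$ converges in the Hausdorff distance to a closed set $K$. This set is invariant under $R_0^t$, and $\{I\le I^-\}\subset K\subset\{I\le I^+\}$. Let
\[
a=\inf\{I(x):x\notin K\}\in[I^-,I^+].
\]
Then $\{I\le a\}\subset K$. Take $x_0=(a,\varphi_0,s_0)$, $W$ and $Y$ from Lemma~\ref{lem:scat}, and put
\[
\psi(x)=I-\dist\bigl((\varphi,s),(\varphi_0,s_0)\bigr)^2 .
\]
We have $d\psi=dI$ at $x_0$. After shrinking $W$, we may therefore assume that $\psi$ is smooth and $d\psi\cdot Y(0,\cdot)>0$ on $W$.

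The complement of $K$ is open, and $\omega$ is strictly increasing near $a$. So the complement meets levels $b>a$, arbitrarily close to $a$, with $\omega(b)$ irrational. Choose such a $b$ with
\[
\{I\le b,\ \psi\ge a\}\subset W .
\]
Every orbit of $R_0^t$ in the torus $\{I=b\}$ is dense in it, so this torus is disjoint from $K$.

Let $x_n$ maximize $\psi$ on $K_n\cap\{I\le b\}$. Since $x_0\in K$ is a limit of points of these sets, $\liminf\psi(x_n)\ge a$. Along a subsequence, $x_n$ therefore tends to a point $x_*\in K\cap\{I\le b,\ \psi\ge a\}$. In particular $x_*\in W$ and $I(x_*)<b$. By Lemma~\ref{lem:reach}, for large $n$ the point $S_{\e_n}x_n$ also lies in $K_n\cap\{I\le b\}$. But
\[
\psi(S_{\e_n}x_n)=\psi(x_n)+\e_n\bigl(d\psi(x_*)\cdot Y(0,x_*)+o(1)\bigr)>\psi(x_n),
\]
a contradiction. So $A_\e$ meets $\{I>I^+\}$ for all small $\e>0$, which suffices by Section~\ref{sec:coord}.
\end{proof}

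\section{Genericity}\label{sec:generic}

Let $J\supset[I^-,I^+]$ be a bounded open interval on which $\cL_h$ is defined. Let $\cT$ be the space of real trigonometric polynomials on $\T^2$ of degree at most $3$ in each variable. Its elements realize every $3$-jet at every point $(\varphi_0,s_0)$, because $\cT$ contains all cubic polynomials in the local coordinates $\sin2\pi(\varphi-\varphi_0)$ and $\sin2\pi(s-s_0)$.

\subsection{A finite-dimensional family of potentials}

\begin{lemma}\label{lem:family}
There is a trigonometric polynomial $f(q)$ such that, for every $I\in J$, the map $Q\mapsto\cL_{fQ}(I,\cdot)$ is an automorphism of $\cT$.
\end{lemma}

\begin{proof}
This map multiplies $e^{2\pi i(k\varphi+ls)}$ by $-m_f(k\omega(I)+l)$, where
\[
m_f(\nu)=\int_{-\infty}^\infty\bigl[f(q_0(t))-f(0)\bigr]e^{2\pi i\nu t}\,dt .
\]
So we need $m_f\ne0$ on a given interval $[-\Omega,\Omega]$. This condition is $C^1$-open in $f$, and it suffices to find a smooth $f$.

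The velocity $p_0$ never vanishes, since otherwise $\gamma$ would be at rest at a maximum of $V$. In particular $q_0(t)\neq0$. Suppose that $q_0(t)=q_0(t')$ with $t\ne t'$. Then $|p_0(t)|=|p_0(t')|$. These two vectors are not equal, as $\gamma$ is not periodic. They are not opposite, as reversibility would then give $p_0(\frac{t+t'}2)=0$. So they are independent, and such pairs $(t,t')$ are isolated, hence countable.

We can therefore choose a point $q_0(t_0)$ that is visited only once. Let $f\ge0$ be a bump function around it, so narrow that $f(0)=0$ and $f(q_0(t))=0$ for $|t-t_0|\ge1/(8\Omega)$. Then $e^{-2\pi i\nu t_0}m_f(\nu)$ has positive real part for $|\nu|\le\Omega$.
\end{proof}

\subsection{Non-degeneracy of the minima}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
A non-degenerate local minimum persists under small changes of $I$ and $g$. Since $[I^-,I^+]$ is compact, $\cG_h$ is open.

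For density, fix $g$ and put $L=\cL_{h+g+fQ}$ with $Q\in\cT$. If $x$ is a degenerate minimum of $L(I,\cdot)$, there is a unit vector $e\in\R^2$ such that
\begin{equation}\label{eq:five}
\nabla L(x)=0,\qquad\nabla^2L(x)\,e=0,\qquad\nabla^3L(x)[e,e,e]=0,
\end{equation}
where $\nabla=\nabla_{(\varphi,s)}$. For each $(x,e)$, the left-hand sides define an affine map of $Q$, which is onto $\R^5$ by Lemma~\ref{lem:family}. The pair $(x,e)$ ranges over the $4$-manifold $J\times\T^2\times S^1$. So the solutions $(x,e,Q)$ of \eqref{eq:five} form a manifold of dimension $\dim\cT-1$, whose projection to $\cT$ has measure zero. For $Q$ outside this projection, the global minima of $L(I,\cdot)$ are non-degenerate for every $I\in J$. Hence $g+fQ\in\cG_h$ for arbitrarily small $Q$.
\end{proof}

\appendix

\section{Transversality cannot be omitted}\label{sec:app}

Let $d=2$, $G=\frac12I^2$ and $V=V_1(q_1)+V_1(q_2)$, where $V_1(q)=\cos2\pi q-1$. Let $\gamma$ be the homoclinic trajectory with $q_1=q_2$ and $p_1=p_2>0$, and let $U$ be the $\sigma$-neighborhood of $\gamma(\R)\times[0,1]\times\T^2$. Put
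\[
h=(q_2-q_1)(p_1+p_2),
\]
using the small representative of $q_2-q_1$. With $[I^-,I^+]=[0,1]$, all hypotheses of Theorem~\ref{thm:main} hold except transversality.

\begin{proposition}
For small $\sigma$ there is $\delta>0$ such that, if $g\in\cP_\sigma$, $\|g\|<\delta$ and $\e>0$ is small, no trajectory of $P+G+\e(h+g)$ in the domain $\cB_\sigma(U)\cap M$ goes from $I<0$ to $I>1$.
\end{proposition}

\begin{proof}
The constants $c,C>0$ below do not depend on $\delta$ or $\e$. Let $\Delta$ be the energy of the first pendulum minus that of the second. Then $\dot I=O(\e\delta)$, and
\[
\dot\Delta=\e\bigl[(p_1+p_2)^2-(q_1-q_2)(V_1'(q_1)-V_1'(q_2))+O(\delta|p|)\bigr].
\]
The formula for $h$ makes sense on a fixed neighborhood of the saddle. There we use the box of Section~\ref{sec:coord}, whose construction did not involve transversality.

Choose a small $\beta>0$, then $\sigma\ll\beta$, then $\delta$. A trajectory in the domain splits into \emph{stays}, on which $|q_1|\le\beta$, and \emph{passages}, on which $|q_1|>\beta$. On a passage, $\dot q_1\ge c$ and $\dot\Delta\ge c\e$. So each passage lasts at most $C$, and a passage between two stays raises $\Delta$ by at least $c\e$.

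A stay lies in the box, and on it $\dot\Delta\ge-C\e\delta|p|$, because $V_1$ is concave near $0$. If we parametrize the stay by $[0,T]$, then \eqref{eq:box} gives
\begin{equation}\label{eq:stay}
|(p,q)|\le C\bigl(e^{-\lambda t}+e^{-\lambda(T-t)}+\e\bigr).
\end{equation}
On the middle interval, where $e^{-\lambda t}+e^{-\lambda(T-t)}\le\e$, we have $|\Delta|\le C\e^2$. On the rest of the stay, $\int|p|\,dt\le C$. Hence $\Delta$ drops by at most $C\e(\delta+\e)$ between any two times of a stay.

Let $T_n$ be the length of the $n$-th stay and $\Delta_n$ the value of $\Delta$ at its midpoint. For small $\delta$ and $\e$ we get $\Delta_{n+1}-\Delta_n\ge c\e$. If $n_0$ minimizes $|\Delta_n|$, then by \eqref{eq:stay}
\[
\tfrac12c\,\e|n-n_0|\le|\Delta_n|\le C(e^{-\lambda T_n}+\e^2).
\]
Thus $|n-n_0|\le C/\e$, and $\lambda T_n\le\log\frac{C}{\e|n-n_0|}$ for $n\ne n_0$. Since $\sum_{1\le j\le m}\log(m/j)\le m$, the total time spent outside the stay $n_0$ is at most $C/\e$. During that time $I$ changes by at most $C\delta$.

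During the stay $n_0$, the change of $I$ is $o(1)$ as $\e\to0$. This is clear if $T_{n_0}\le\e^{-1/2}$. Otherwise, by \eqref{eq:box}, the action stays $o(1)$-close to that of an orbit of $R^t_\e$. The time-one map of $R^t_\e$ preserves area and has invariant circles, so it has the intersection property. On the relevant range of $I$ it is $C^r$-close to $(I,\varphi)\mapsto(I,\varphi+I)$, with $r$ as large as we wish. By Moser's twist theorem \cite{Mos62}, its invariant curves confine each orbit to an interval of actions of length $o(1)$.

Altogether $I$ changes by at most $C\delta+o(1)$, which is less than $1$.
\end{proof}

\end{document}
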